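\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4-1}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Proof of Interaction Induced Transport and Its Drift Velocity\\ in Weak AC-Driven Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that repulsive power law interactions generate a directed current in a damped, shaken
lattice with one particle per site, at frictions for which every noninteracting trajectory is
bounded. The proof applies when lattice depth and friction are small and comparable. For the
inverse-square pair potential and every particle number $N\ge2$ we obtain the limiting drift
velocity and a friction window in closed form. For even $N$ the window reaches $9/8$ of the
single particle threshold. For even $N$ we also establish the effect for every other exponent,
including the Coulomb case. The currents are stable against small perturbations of all particles
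and exist at arbitrarily large ratios of interaction strength to lattice depth.
\end{abstract}

\maketitle

\paragraph*{Introduction}
A lattice that is shaken without any bias can drive particles in one direction. For independent
particles this ratchet effect is well understood \cite{reimann,hanggi,denisov}. Interactions add
further mechanisms. Excluded volume modifies Brownian ratchet currents \cite{derenyi}, and dimers
can move because of an internal asymmetry \cite{cilla} or a nonconvex bond \cite{speer}. Running
states of damped, driven pairs have been studied in Ref.~\cite{hennig}, and rigorous speed
estimates exist for overdamped pulsating chains \cite{rabar}.

Identical repelling particles at unit filling are a more restrictive case. An equidistant chain
obeys the single particle equation \cite{chain}, so any new current requires an internal
excitation that survives the friction. Liebchen and Schmelcher \cite{LS} discovered such currents
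in simulations of 6 and 20 particles. They explained them qualitatively by the storage of energy
during collisions, and argued that they disappear once the interaction exceeds a multiple of the
lattice depth. To our knowledge there has been no proof of the effect, and no formula for its
velocity or its range of frictions.

Here we provide all three for their model, in the regime of weak lattices and weak friction. We
draw on three known ideas: parametric phonon resonances of dc-driven chains
\cite{watanabe,strunz}, trapping in a resonance \cite{neishtadt}, and the action-angle map of the
Sutherland system \cite{ruijsenaars,feher}. The central new fact is that a vibrating repulsive
chain can stay locked to the drive at frictions too large for a single particle.

\paragraph*{Setup}
The model of Ref.~\cite{LS}, Eq.~(1), has $N$ particles of mass $m$ and friction coefficient
$\gamma$ on a ring of $N$ sites. The lattice has depth $V_0$ and spacing $L=\pi/k$, and is shaken
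with period $T=2\pi/\omega_0$. Particles at distance $d$ repel with force $\alpha/d^{r+1}$, $r>0$.
We measure lengths in $1/(2k)$ and times in $1/\omega_0$, so that the unit of velocity is $L/T$.
Then
\begin{equation}
\ddot x_j+\eps\Gamma\dot x_j+\eps\sin[x_j-f(t)]
=\beta\sum_{j'\in\mathbb Z\setminus\{j\}}\frac{x_j-x_{j'}}{|x_j-x_{j'}|^{r+2}},
\qquad x_{j+N}=x_j+2\pi N,
\label{eom}
\end{equation}
where $f$ is smooth and $2\pi$-periodic, and
\[
\eps=\frac{2k^2V_0}{m\omega_0^2},\qquad
\Gamma=\frac{\gamma\omega_0}{2k^2V_0},\qquad
\beta=\frac{\alpha(2k)^{r+2}}{m\omega_0^2}.
\]
We take $\eps$ small at fixed $\Gamma$, $\beta$, $N$ and $f$.

Write $e^{if(t)}=\sum_n c_ne^{int}$. The lattice force is then a sum of travelling waves with
integer velocities,
\[
\sin(x-f)=\sum_n|c_n|\sin\psi_n,\qquad \psi_n=x-nt-\arg c_n .
\]
We assume throughout that
\begin{equation}
c_0\ne0,\qquad |c_1|=\max_{n\ne0}|c_n|/|n|>0 .
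\label{drive}
\end{equation}
This holds for weak monochromatic drives. It also holds for the drive
$f=2(\cos t+\sin2t)$ of Ref.~\cite{LS}. There the Bessel series
$c_n=i^n\sum_q(-1)^qJ_{n-2q}(2)J_q(2)$ gives $c_0\approx0.074$, $|c_1|\approx0.494$ and
$|c_{-1}|\approx0.322$, and Parseval's identity bounds $|c_n|/|n|$ by $0.44$ for $|n|\ge2$.

Let $X=N^{-1}\sum_{j=1}^Nx_j$. We say that the chain \emph{transports with velocity} $v_*$ if
there are $C,\eps_0>0$ with the following property. For each $0<\eps<\eps_0$, all trajectories
starting in some nonempty open subset of the $2N$-dimensional phase space satisfy
\begin{equation}
\limsup_{t\to\infty}|\dot X(t)-v_*|\le C\eps .
\label{transport}
\end{equation}
Repelling particles keep their order, so every particle shares this drift.

\paragraph*{Results}
The first result excludes transport without interactions, for all initial conditions.

\medskip\noindent\textbf{Theorem 1.}
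\emph{Let $\beta=0$ and $\Gamma>|c_1|$. For all sufficiently small $\eps$, every solution of
Eq.~(\ref{eom}) is bounded for $t\ge0$.}
\medskip

The same then holds for the equidistant chain at any $\beta$. The threshold is sharp: for
$\Gamma<|c_1|$ a particle can ride the wave $n=1$, which is the familiar phase locking
\cite{barbi}. Interactions carry the current beyond this threshold. For $r=2$ we express them
through $u=\sqrt{\beta/8}$, the sound velocity of the chain.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $r=2$ and let $u$ be irrational. Let $l\ge2$, $l\ne4$, be a divisor of $N$ such that
$s=(1-1/l)u<1$. Put $I=1-s$ and}
\begin{equation}
v_l=\frac Il,\qquad
G_l=\frac1I\left[\frac{I\,(I+2u)}{(I+2u/l)(I+2s)}\right]^{l/2}.
\label{main}
\end{equation}
\emph{If $0<\Gamma<G_l|c_1|$, the chain transports with velocity $v_l$. For every $l$ we have
$G_l>1$ when $0<s\le\sqrt2-1$. For $l=2$,}
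\begin{equation}
v_2=\frac{1-s}{2},\qquad G_2=\frac{1+3s}{(1+s)^2}>1\quad\text{for all }0<s<1 .
\label{dimer}
\end{equation}

Every $N\ge2$ has an admissible divisor. In the window
\[
|c_1|<\Gamma<G_l|c_1|
\]
the interacting chain therefore carries a current, while by Theorem 1 no noninteracting particle
can. The maximum of $G_2$ is $9/8$, attained at $s=1/3$, where the drift is $L/(3T)$. The limiting
velocity is independent of friction, lattice depth, waveform and $N$. It is tuned by the
interaction alone, and $v_2$ covers the range from $0$ to $L/(2T)$. Different divisors give
coexisting currents.

The effect does not depend on the special exponent $r=2$. Let
$\sigma_p=1+3^{-p}+5^{-p}+\dots$ and
\[
\beta_c=\frac{(2\pi)^{r+2}}{16(r+1)\sigma_{r+2}},\qquad
b=\frac{(r+2)(r+3)}{6\pi^2}\,\frac{\sigma_{r+4}}{\sigma_{r+2}} .
\]

\noindent\textbf{Theorem 3.}
\emph{Let $r>0$ and let $N$ be even. For almost every $\beta$ in some interval
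$(\beta_0,\beta_c)$ there are numbers}
\begin{equation}
v_*=\frac{1-\sqrt{\beta/\beta_c}}{1+3b}+O\big((\beta_c-\beta)^2\big),\qquad
G=1+\Big(\frac13+\frac b2\Big)v_*+O(v_*^2)>1,
\label{general}
\end{equation}
\emph{such that the chain transports with velocity $v_*>0$ whenever $|c_1|<\Gamma<G|c_1|$.}
\medskip

For $r=2$ one has $\beta_c=32$ and $b=1/3$, and Eq.~(\ref{general}) agrees with the expansion of
Eq.~(\ref{dimer}).

In both theorems $\alpha/V_0\propto\beta/\eps$ is arbitrarily large. Hence no fixed multiple of
the lattice depth is an upper limit for interaction induced transport.

Configurations with $x_{j+l}=x_j+2\pi l$ form an invariant set that obeys the equations for
$N=l$. Transporting solutions with the velocities above thus exist on every ring with $l\mid N$,
and on the infinite chain, with $\eps_0$ independent of $N$. Only for stability against all
perturbations do we allow $\eps_0$ and $\beta_0$ to depend on $N$.

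\paragraph*{Analysis}
The mechanism is as follows. A single particle locked to the wave $n=1$ moves at unit speed, so
the force $\eps|c_1|$ must balance the friction $\eps\Gamma$. A chain with an internal
oscillation of phase $\theta$ can lock the combination $X+l\theta-t$ instead. It then feels a
reduced force $\eps|c_1|B$, but it also drifts at a reduced speed $v_*$. Locking is possible for
$\Gamma<G|c_1|$ with $G=B/v_*$, and we will find $G>1$. We first prove Theorem 1, then a general
locking lemma, and then Theorem 2.

\medskip\noindent\emph{(a) Proof of Theorem 1.}
Let $p=\dot x$. After a finite time $|p|\le2/\Gamma$. For fixed $\kappa>0$ define
\[
Y=p-\eps\sum_n|c_n|\frac{(p-n)\cos\psi_n}{(p-n)^2+\kappa^2}.
\]
Since $\dot\psi_n=p-n$ and $\dot p=O(\eps)$,
\[
\dot Y=-\eps\Gamma p-\eps\sum_n\frac{\kappa^2|c_n|\sin\psi_n}{(p-n)^2+\kappa^2}+O(\eps^2).
\]
If $p$ is within $\sqrt\kappa$ of an integer $n$, the sum has modulus at most $|c_n|+O(\kappa)$.
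Otherwise it is $O(\kappa)$. Moreover $\Gamma|n|-|c_n|\ge\Gamma-|c_1|>0$ for $n\neq0$. We can
therefore fix $\kappa$ so that $\Gamma|p|$ exceeds the modulus of the sum by a positive constant
whenever $|p|\ge1/8$. For small $\eps$, $|Y|$ then decreases at a uniform rate as long as
$|Y|\ge1/4$. Hence $|p|\le1/2$ from some time on.

From that time, set $y=\psi_0-\eps\sum_{n\ne0}|c_n|\sin\psi_n/(p-n)^2$. Differentiating twice and
using $\dot p,\ddot p=O(\eps)$ gives
\[
\ddot y+\eps\Gamma\dot y+\eps|c_0|\sin y=O(\eps^2).
\]
Put
\[
\mathcal E=\tfrac12\dot y^2-\eps|c_0|\cos y+\tfrac12\eps\Gamma\dot y\sin y,\qquad
D=\dot y^2+\eps|c_0|\sin^2y .
\]
Then
\[
\dot{\mathcal E}\le-\tfrac12\eps\Gamma D+O(\eps^2|\dot y|+\eps^3)
\le-\tfrac14\eps\Gamma D+O(\eps^3).
\]
So $\dot{\mathcal E}\le-\eps\Gamma D/8$, except on a set where $D=O(\eps^2)$. On that set
$\mathcal E=\pm\eps|c_0|+O(\eps^2)$. It follows that $\mathcal E$ eventually stays below
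$\eps|c_0|+O(\eps^2)$, and that it cannot cross the level $\eps|c_0|-\eps^{7/4}$ upwards.

If $y$ were unbounded, it would later traverse a copy of $[\pi/4,3\pi/4]$ modulo $2\pi$. There
$D\ge\sqrt{2\eps|c_0|}\,|\dot y|$, so $\mathcal E$ would drop by at least a constant times
$\eps^{3/2}$ and remain below $\eps|c_0|-\eps^{7/4}$ forever. But $\mathcal E\ge\eps|c_0|$ at
every odd multiple of $\pi$. Thus $y$, and with it $x$, is bounded. \hfill$\square$

\medskip\noindent\emph{(b) The locking lemma.}
We use the energy per particle and the symplectic form $N^{-1}\sum_j dp_j\wedge dx_j$, with
$p_j=\dot x_j$. Then $X$ is conjugate to $v=\dot X$. Suppose that the internal motion of the free
chain has canonical coordinates $(\theta,J)$ and $z_a=\sqrt{J_a}\,e^{i\theta_a}\in\mathbb C$,
where the $z_a$ may be absent, in which
\[
H_0=\tfrac12v^2+E(J,|z_a|^2).
\]
Suppose also that $N^{-1}\sum_jp_jdx_j$ differs from $v\,dX+J\,d\theta+\sum_aJ_ad\theta_a$ by the
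differential of a function of the internal variables.

The friction field is symplectically dual to the first of these one-forms. Hence
Eq.~(\ref{eom}) consists of the damping $(\dot v,\dot J,\dot z)=-\eps\Gamma(v,J,z/2)$ and the
flow of $H_0+\eps H_1$, where
\begin{equation}
H_1=-\operatorname{Re}\big[e^{i(X-f)}Q\big]+\Gamma S,\qquad Q=\frac1N\sum_je^{i(x_j-X)} .
\label{H1}
\end{equation}
Here $Q$ and $S$ are smooth functions of $(\theta,J,z)$.

Fix an integer $l$. Set $\phi=X+l\theta-t$ and $\Omega(J)=\partial_JE(J,0)$. Let $B$ be the
modulus of the coefficient of $e^{il\theta}$ in $Q$ at $z=0$. Expand $H_1$ in a Fourier series in
$(X,\theta,t)$ and in powers of $z,\bar z$. Among the terms of degree at most two, we
\emph{keep} those containing a product $z_a\bar z_{a'}$, and those of degree zero that depend on
the angles only through $\phi$. We call the other terms of degree at most two \emph{fast}. Under
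$H_0$ each term rotates with a frequency $\varpi$ that depends only on the actions.

\medskip\noindent\textbf{Lemma.}
\emph{Assume that at $v=v_*>0$, $J=J_*=lv_*$, $z=0$:}

\emph{(i) $v_*+l\Omega=1$ and $M:=1+l^2\Omega'>0$;}

\emph{(ii) $0<\Gamma v_*<|c_1|B$;}

\emph{(iii) for the fast terms present in $H_1$, $|\varpi|$ is bounded below by a positive
constant times an inverse power of the Fourier order.}

\noindent\emph{Then for small $\eps$ an open set of trajectories keeps $(v,J,z)$ within
$O(\sqrt\eps)$ of this point and satisfies Eq.~(\ref{transport}). This remains true under
arbitrary additional forces of size $O(\eps^2)$.}

\medskip\noindent\emph{Proof.}
Let $\Delta=(v-v_*,J-J_*)$. We work in the region $|\Delta|,|z|\le\sqrt\eps$.

\emph{Removing the fast terms.} In each fast term, replace the coefficient $h(J)$ by the second
order Taylor polynomial of $h/(i\varpi)$ in $(\Delta,z,\bar z)$. Let $\chi$ be the sum of the
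resulting terms. Fourier coefficients of smooth functions decay faster than any power, so by
(iii) $\chi$ is smooth. Its derivative $\mathcal D\chi$ along the free flow equals the sum of the
fast terms, up to a function vanishing to third order in $(\Delta,z)$.

Now shift the coordinates by $-\eps\mathcal X_\chi$, where $\mathcal X$ denotes the Hamiltonian
vector field. Since
$\partial_t\mathcal X_\chi+[\mathcal X_{H_0},\mathcal X_\chi]=\mathcal X_{\mathcal D\chi}$, the
shift cancels the fast terms. Functions vanishing to third order have vector fields of size
$O(|\Delta|^2+|z|^2)=O(\eps)$. In the new coordinates the motion is therefore given by $H_0$,
the kept terms and the damping, with an error $O(\eps^2)$ that is uniform in the region. The
additional forces are absorbed in this error.

\emph{The damped variables.} Both $H_0$ and the kept terms are invariant under a common rotation
of all $z_a$. Hence
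\[
\frac{d|z|}{dt}\le-\tfrac12\eps\Gamma|z|+O(\eps^2),
\]
and a bound $|z|\le C_1\eps$ is preserved if $C_1$ is large. Under this bound, $z$ affects the
other equations only at order $\eps^2$.

Let $\bar H(\phi,J)$ be the kept part of degree zero. With subscripts denoting derivatives,
\[
\dot v=-\eps(\Gamma v+\bar H_\phi)+O(\eps^2),\qquad
\dot J=-\eps(\Gamma J+l\bar H_\phi)+O(\eps^2).
\]
Thus $w=J-lv$ obeys $\dot w=-\eps\Gamma w+O(\eps^2)$. A bound $|w|\le C_2\eps$ is preserved if
$C_2$ is large, and then $\dot w=O(\eps^2)$.

\emph{The locked phase.} Define $y=v+l\Omega(J)-1+\eps l\bar H_J$. Then
$\dot\phi=y+O(\eps^2)$, and
\[
v-v_*=y/M+O(\eps),\qquad J-J_*=ly/M+O(\eps).
\]
Set
\[
F(\phi)=-\Gamma v_*-\bar H_\phi(\phi,J_*)=-\Gamma v_*-|c_1|B\sin(\phi-\phi_0),
\]
with a constant $\phi_0$. We have
\begin{align*}
\dot y&=[1+l^2\Omega'(J)]\,\dot v+\eps l\bar H_{J\phi}\,y+O(\eps^2),\\
\dot v&=\eps F-\eps(\Gamma+l\bar H_{\phi J})\,y/M+O(\eps^2).
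\end{align*}
On substitution the mixed derivatives cancel, which leaves a damped pendulum,
\begin{equation}
\dot y=\eps MF(\phi)-\eps\Big[\Gamma-\frac{l^3\Omega''(J_*)}{M}F(\phi)\Big]y+O(\eps^2).
\label{pend}
\end{equation}

By (ii), $F$ has a zero $\phi_*$ with $F'(\phi_*)<0$. Put $\psi=\phi-\phi_*$ and
$\mathcal U(\psi)=-M\int_{\phi_*}^{\phi}F$. On a fixed small interval of $\psi$, both
$\mathcal U$ and $\psi\,\mathcal U'$ are comparable to $\psi^2$, and the bracket in
Eq.~(\ref{pend}) lies between $\Gamma/2$ and $2\Gamma$. There the function
\[
\mathcal L=\tfrac12y^2+\eps\,\mathcal U+\tfrac14\eps\Gamma\psi y
\]
is comparable to $y^2+\eps\psi^2$. For some $c>0$ it satisfies
\[
\dot{\mathcal L}\le-\tfrac14\eps\Gamma\,(y^2+\eps\psi\,\mathcal U')+O(\eps^2|y|+\eps^3)
\le-c\,\eps\mathcal L+O(\eps^3).
\]

For small fixed $\rho$, the set $\{|z|\le C_1\eps,\ |w|\le C_2\eps,\ \mathcal L\le\rho\eps\}$
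lies strictly inside the region and the $\psi$ interval used above. It has nonempty interior and,
by the three differential inequalities, is forward invariant. In it
$\limsup\mathcal L=O(\eps^2)$, so eventually $v=v_*+O(\eps)$. Undoing the shift changes $v$ by
$O(\eps)$. \hfill$\square$

\medskip
Without internal variables ($l=0$, $v_*=B=1$), the same proof gives the single particle current
for $\Gamma<|c_1|$ mentioned after Theorem 1.

\medskip\noindent\emph{(c) Proof of Theorem 2.}
Set $q_j=x_j/N$ and $g=2u/N$. Summing over periodic images gives the Sutherland Hamiltonian
\[
NH_0=\frac12\sum_jp_j^2+\frac{g^2}4\sum_{j<j'}\sin^{-2}\frac{q_j-q_{j'}}2 .
\]
We use the following theorem of Ruijsenaars \cite{ruijsenaars}; see also Ref.~\cite{feher}.

The Lax eigenvalues $\lambda_1>\dots>\lambda_N$ satisfy
\[
J_a:=\lambda_a-\lambda_{a+1}-g\ge0,\qquad
\sum_j\lambda_j=Nv,\qquad \sum_j\lambda_j^2=2NH_0 .
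\]
Their conjugate angles are $\varphi_j=X/N+\theta_j-\theta_{j-1}$, with $\theta_0=\theta_N=0$.
The variables $X$, $v$ and $z_a=\sqrt{J_a}e^{i\theta_a}$ are smooth global canonical coordinates
with range $\mathbb R^2\times\mathbb C^{N-1}$. Up to constant phases, the matrix
$U=\operatorname{diag}(e^{iq_j})$ has the characteristic polynomial
\begin{equation}
\det(1+\xi U)=\sum_{\mathcal S\subseteq\{1,\dots,N\}}\ \prod_{j\in\mathcal S}\xi e^{i\varphi_j}
\prod_{j\in\mathcal S,\;j'\notin\mathcal S}
\Big[1-\frac{g^2}{(\lambda_j-\lambda_{j'})^2}\Big]^{1/2}.
\label{RS}
\end{equation}
This is the expansion in principal minors of the Cauchy-type matrix in Lemmas 3.7--3.9 of
Ref.~\cite{feher}.

Since $\mathbb C^{N-1}$ is simply connected, the condition on the one-forms in (b) holds. Also
$e^{iX}Q=\tr U^N/N$. Let $K=N/l$. We take $(\theta,J)=(\theta_K,J_K)$ and use the remaining $z_a$
as the variables $z$ of the Lemma. At $z=0$ the free motion is a nonlinear travelling wave of the
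kind described in Ref.~\cite{poly}.

\emph{Condition (i).} We have $\dot\varphi_j=\lambda_j/N$, so
$\dot\theta_a=(\sum_{j\le a}\lambda_j-av)/N$. At $z=0$ this gives
\[
\Omega(J)=\frac{l-1}{l^2}(u+J).
\]
Thus (i) holds with $J_*=I$, $v_*=I/l$ and $M=l$. At this point
\begin{equation}
\lambda_j=1+\frac uN(K+1-2j)\quad(j\le K),\qquad
\lambda_j=\frac uN(N+1-2j)\quad(j>K).
\label{lam}
\end{equation}

\emph{Condition (ii).} A set $\mathcal S$ contributes to Eq.~(\ref{RS}) only if it does not
separate neighbours $a,a+1$ with $J_a=0$. With $\Phi=X/l+\theta$, four terms remain:
\[
\det(1+\xi U)=1+V\xi^Ke^{i\Phi}+V\xi^{N-K}e^{i(X-\Phi)}+\xi^Ne^{iX}.
\]
For $j\le K<j'$ we have $\lambda_j-\lambda_{j'}=I+(j'-j)g$, so the product defining $V$
telescopes:
\[
V^2=\frac{I\,(I+Ng)}{(I+Kg)\,(I+(N-K)g)}=\frac{I\,(I+2u)}{(I+2u/l)(I+2s)} .
\]
The coefficient of $\xi^N$ in $\log\det(1+\xi U)$ is $\pm\tr U^N/N$. Its harmonic
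$e^{i(X+l\theta)}$ comes only from the $l$th power of $V\xi^Ke^{i\Phi}$. Therefore $B=V^l/l$,
and (ii) reads $\Gamma<G_l|c_1|$.

\emph{Condition (iii), lattice terms.} By Eq.~(\ref{RS}) and Newton's identities, $\tr U^N$ is a
finite sum of harmonics $e^{i\sum_jm_j\varphi_j}$ with integers $m_j\ge0$ and $\sum_jm_j=N$. We
have
\[
\sum_jm_j\varphi_j=X+\sum_a\mu_a\theta_a,\qquad \mu_a=m_a-m_{a+1}.
\]
In every monomial of such a harmonic, the powers of $z_a$ and $\bar z_a$ differ by $\mu_a$. For a
fast term, the $\mu_a$ with $a\ne K$ are thus all nonnegative or all nonpositive, and their
moduli add up to at most 2.

Combined with the $n$th harmonic of the drive, the frequency is
$\varpi=\sum_jm_j\lambda_j/N-n$. As $u$ is irrational, Eq.~(\ref{lam}) shows that $\varpi=0$
requires $m_1+\dots+m_K=nN$. This leaves two cases.

For $n=1$, all $m_j$ with $j>K$ vanish, and summation by parts gives
\[
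\varpi=\frac u{N^2}\sum_{a<K}\mu_a\,a(K-a).
\]
This is zero only if all these $\mu_a$ vanish, which is the kept term $e^{i\phi}$.

For $n=0$, all $m_j$ with $j\le K$ vanish. With $R=N-K$,
\[
\varpi=\frac u{N^2}\Big[\sum_{a=1}^{R-1}\mu_{K+a}\,a(R-a)-NK\Big],\qquad
Rm_N+\sum_{a=1}^{R-1}a\,\mu_{K+a}=N .
\]
A zero requires $\mu_{K+a}\ge0$. If $m_N\ge1$, then $\sum_a a\mu_{K+a}\le K$ and the bracket is
negative. If $m_N=0$, the sum consists of two indices $a,a'$, possibly equal, with $a+a'=N$. The
bracket then vanishes only if $(a-a')^2=K^2l(l-4)$. This is impossible, because $l(l-4)$ is
negative for $l=2,3$ and lies strictly between $(l-3)^2$ and $(l-2)^2$ for $l\ge5$.

There are finitely many vectors $(m_j)$, so these frequencies are bounded away from zero.

\emph{Condition (iii), terms of $S$.} These do not involve $X$ or $t$. Equation~(\ref{lam}) gives
$\dot\theta_a=\rho_a\Omega+u\,d_a$, where the $\rho_a$ are rational and
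\[
d_a=\frac{a(K-a)}{N^2}\quad(a\le K),\qquad d_a=\frac{(a-K)(N-a)}{N^2}\quad(a\ge K).
\]
The ratio $\Omega/u$ is irrational, since $\Omega=(l-1)(1+u/l)/l^2$. Hence
$\sum_a\mu_a\dot\theta_a=0$ requires $\sum_{a\ne K}\mu_ad_a=0$. For $\mu_a$ of one sign this forces
$\mu_a=0$ for all $a\neq K$, and then $\mu_K=0$, which is a kept term. Only $\mu_K$ ranges over an
infinite set, so these frequencies are also bounded away from zero. The Lemma now gives transport
with velocity $v_l$.

\emph{The window.} Write $V^2=1-\nu$. Then
\[
\frac{l\nu}2=\frac{2ls^2}{[\,l-1-(l-3)s\,](1+s)} .
\]
By Bernoulli's inequality, $G_l\ge(1-l\nu/2)/(1-s)$. This bound exceeds 1 when
\[
2(l-1)s+(l-3)s^2<l-1,
\]
which holds for $s\le\sqrt2-1$. For $l=2$, Eq.~(\ref{main}) reduces to Eq.~(\ref{dimer}), and
$G_2-1=s(1-s)/(1+s)^2>0$. \hfill$\square$

\medskip
Since additional forces of size $O(\eps^2)$ are allowed, for each small $\eps$ the current
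persists on an open set of parameters and under bounded noise of that size.

\paragraph*{General power laws}
We now prove Theorem 3, where integrability is not available. Write
\[
x_j=2\pi j+X+(-1)^j\delta+\eta_j,
\]
with $\eta$ orthogonal to the uniform and the alternating vector, and let
$\zeta=(\eta,\dot\eta)$. The set $\zeta=0$ is invariant.

\medskip\noindent\emph{(a) Locking at $\zeta=0$.}
Here $Q=\cos\delta$, and the free internal motion is
\[
\ddot\delta=-\beta\sum_{n=1,3,\dots}\big[(2\pi n-2\delta)^{-r-1}-(2\pi n+2\delta)^{-r-1}\big]
=-\Omega_0^2\,[\delta+b\delta^3+O(\delta^5)],
\]
with $2\Omega_0=\sqrt{\beta/\beta_c}$. Let $(\theta,J)$ be its angle and action. The form
$\dot\delta\,d\delta-J\,d\theta$ is closed and has zero period, so it is exact, as the Lemma
requires.

In terms of the amplitude $A$ of the fundamental harmonic, the Lindstedt series is
\[
\delta=A\cos\theta+\tfrac1{32}bA^3\cos3\theta+O(A^5),\qquad
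\Omega=\Omega_0\big[1+\tfrac38bA^2+O(A^4)\big].
\]
For $l=2$ it gives
\[
J=\tfrac12\Omega A^2[1+O(A^4)],\qquad
B=\frac{A^2}8\Big[1+\Big(\frac b{16}-\frac1{12}\Big)A^2+O(A^4)\Big].
\]

The conditions $J=2v_*$ and $v_*+2\Omega=1$ have $M=1+3b+O(A^2)>0$. By the implicit function
theorem they define an analytic, strictly decreasing function $v_*(\beta)$ near $\beta_c$, with
the expansion stated in Eq.~(\ref{general}). They also give
$v_*=\frac18A^2[1-\frac18A^2+O(A^4)]$. Therefore
\[
G=\frac B{v_*}=1+\Big(\frac1{24}+\frac b{16}\Big)A^2+O(A^4),
\]
which is the second formula in Eq.~(\ref{general}).

The function $Q$ contains only harmonics $e^{2in'\theta}$. The fast frequencies are, up to sign,
$(n'-1)(1-v_*)-(n-1)$ with $(n',n)\ne(1,1)$, and nonzero multiples of $\Omega$. So (iii) holds
when $v_*$ is Diophantine, which is the case for almost every $\beta$.

The Lemma thus traps $(X,\delta)$, and it continues to do so as long as $|\zeta|\le\eps^2$. It
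remains to control $\zeta$ when $N>2$. We fix $A$ small first, and then take $\eps$ small.

\medskip\noindent\emph{(b) The transverse return map.}
We follow the motion from one zero $t_n$ of $\delta$ to the next. At each zero we relabel
$x_j\to x_{j+1}-2\pi$. This symmetry reverses $\delta$, so that $P_n=\dot\delta(t_n)$ is always
positive.

To first order, $\eta$ obeys $\ddot\eta+\eps\Gamma\dot\eta+\mathsf K(t)\eta=0$. The matrix
$\mathsf K$ is real and symmetric, and it commutes with the shift by two sites. The Wronskian of
two solutions decays as $e^{-\eps\Gamma t}$. Hence
\begin{equation}
\zeta_{n+1}=e^{-\eps\Gamma(t_{n+1}-t_n)/2}\,\mathsf M_n\zeta_n+O(|\zeta_n|^2),
\label{map}
\end{equation}
where $\mathsf M_n$ is real symplectic and commutes with that shift.

The matrix $\mathsf M_n$ depends smoothly on the parameters and on the data $(P,v,X,t)$ at $t_n$,
even at $P=0$. Indeed, $\delta\equiv0$ is a solution, so $\delta(t)/P$ is smooth in these data.
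At $P=\eps=0$ and $\beta=\beta_c$ it equals $2\sin[(t-t_n)/2]$, which has a simple zero at
$t_n+2\pi$. At $\eps=0$ the matrix does not depend on $v$, $X$ or $t$. Thus
\[
\mathsf M=\mathsf M^0(P)+\eps\,\mathsf M^1(P,v,X,t),
\]
with $\mathsf M^1$ smooth and $2\pi$-periodic in $X$ and $t$.

In the trap, $P=O(A)$ and $v=O(A^2)$. In one step:
\begin{itemize}
\item $P$ changes by $O(\eps A)$, because the ratio $P_{n+1}/P_n$ is smooth and equals 1 at
$\eps=0$;
\item $v$ changes by $O(\eps)$, and $X$ by $O(A^2)$;
\item $t$ advances by $2\pi+O(A^2)$.
\end{itemize}
A perturbation $|\zeta|\le\eps^2$ alters these increments by $o(\eps)$. Consequently
\begin{equation}
\|\mathsf M_{n+1}-\mathsf M_n\|\le C\eps A,
\label{slow}
\end{equation}
with $C$ independent of $A$ and $\eps$.

\medskip\noindent\emph{(c) An adapted norm.}
All $\mathsf M_n$ are close to the matrix $\mathsf M_c$ at $P=\eps=0$, $\beta=\beta_c$. Its
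eigenvalues are $e^{iq\pm2\pi i\omega_q}$, where $q\notin\pi\mathbb Z$ is an allowed wave number
and
\[
\omega_q^2=\frac{4\beta_c(r+1)}{(2\pi)^{r+2}}\sum_{n\ge1}\frac{\sin^2(nq/2)}{n^{r+2}},
\qquad \omega_\pi=\tfrac12 .
\]
The frequency $\omega_q$ increases strictly on $(0,\pi)$, because
$\sum_n n^{-r-1}\sin nq$ is a positive multiple of
$\int_0^\infty\tau^r\sin q\,(\cosh\tau-\cos q)^{-1}d\tau$. The terms with odd $n$ alone give
$\omega_q^2+\omega_{q+\pi}^2\ge1/4$. Therefore
\begin{equation}
0<\omega_q<\tfrac12,\qquad \tfrac12<\omega_q+\omega_{q+\pi}<1 .
\label{krein}
\end{equation}

We now apply Krein's strong stability argument \cite{YS}. The matrices $\mathsf M$ preserve each
complex block $\{q,q+\pi\}$, and they preserve the Hermitian form
$h(\zeta)=\operatorname{Im}(\bar\eta\cdot\dot\eta)$. This form is positive on modes with one sign
of the frequency and negative on the others.

Within a block, two eigenvalues of $\mathsf M_c$ of opposite type could coincide only if
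$2\omega_q$, $2\omega_{q+\pi}$ or $\omega_q+\omega_{q+\pi}-\frac12$ were an integer.
Equation~(\ref{krein}) excludes this. The spectral projections $\Pi_\pm$ onto the two types, taken
block by block, therefore depend smoothly on $\mathsf M$ near $\mathsf M_c$. It follows that
\[
\|\zeta\|_{\mathsf M}^2=h(\Pi_+\zeta)-h(\Pi_-\zeta)
\]
defines a norm that is invariant under $\mathsf M$ and smooth in $\mathsf M$.

Equations (\ref{map}) and (\ref{slow}) now give
\[
\|\zeta_{n+1}\|_{\mathsf M_{n+1}}\le
\big[1-\pi\eps\Gamma+C'\eps A+o(\eps)\big]\,\|\zeta_n\|_{\mathsf M_n},
\]
with $C'$ independent of $A$. Since $\Gamma>|c_1|$, this is a contraction once $A$ is small.
Between two zeros, $\zeta$ grows at most by a bounded factor. If initially $|\zeta|<\eps^3$, then
$|\zeta|$ never reaches $\eps^2$ and decays exponentially. The trap of part (a) therefore extends
to an open set of the full phase space. \hfill$\square$

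\paragraph*{Conclusions}
Interaction induced transport at unit filling, previously observed in simulations, is a provable
property of the shaken lattice model. In weak lattices it arises because a nonlinear vibration of
the chain remains locked to a travelling component of the drive after single particles have lost
their lock. For inverse-square potentials, Eq.~(\ref{main}) gives the drift and a friction window
for every particle number. For all other exponents and even $N$, Eq.~(\ref{general}) gives them
near the point where the zone boundary phonon has half the driving frequency.

The results are asymptotic in $\eps$ and do not cover the value $\eps=4$ of the regular pattern
simulated in Ref.~\cite{LS}. They concern open sets of initial conditions, not typical ones. The
probability of capture from random initial data, stability bounds uniform in $N$, and a theory of
the irregular currents of Ref.~\cite{LS} remain open.

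\end{document}
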